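\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\renewcommand{\vec}[1]{\mathbf{#1}}
\DeclareMathOperator*{\E}{\mathbf{E}}
\DeclareMathOperator*{\pr}{\mathbf{Pr}}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\Adv}{Adv}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\normal}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\X}{\vec X}
\newcommand{\bv}{\vec v}
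\newcommand{\bw}{\vec w}
\newcommand{\bx}{\vec x}
\newcommand{\by}{\vec y}
\newcommand{\bz}{\vec z}
\newcommand{\bu}{\vec u}
\newcommand{\ngca}{\mathcal{M}_{A,\bv}}
\newcommand{\usphere}{\mathcal{U}(\mathcal{S}^{d-1})}

\title{A Short Proof of PTF Testing Lower Bounds\\ for Non-Gaussian Component Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Polynomial Threshold Function (PTF) tests are a natural model in which to study information-computation gaps. Diakonikolas, Kane, Liu and Pittas showed that low-degree PTF tests need roughly $d^{m/4}$ samples to solve Non-Gaussian Component Analysis (NGCA) in $\R^d$ when the hidden component matches $m$ moments with the Gaussian. The known proofs multiply the test by a mollifier and estimate the high-order derivatives of the product.

We give a short, self-contained proof of this theorem that uses no mollifier. We add complex Gaussian noise to the samples along the hidden direction. An average over roots of unity shows that the sign of the polynomial can be certified from a few noisy copies of the data. The lower bound then reduces to the total variation distance between two univariate distributions that have been convolved with a wide Gaussian. The same proof removes the upper bound on $m$ from the theorem. It also improves the sample bound to roughly $d^{(m+1)/2}$ for components of bounded chi-square divergence, answering a question of those authors.
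\end{abstract}

\section{Introduction}

For many statistical tasks, every known efficient algorithm uses far more samples than are needed in principle. Evidence that such a gap is inherent usually takes the form of a lower bound in a restricted model, such as Statistical Query (SQ) algorithms or low-degree polynomial (LDP) tests; see \cite{Wei25} for a survey. An LDP lower bound controls the mean of a polynomial relative to its standard deviation. It leaves open whether the \emph{sign} of the polynomial is a good test. Diakonikolas, Kane, Liu and Pittas \cite{DKLP25} ruled this out for NGCA. The purpose of this paper is to give a simple proof of their result.

\paragraph{Polynomial Threshold Function Tests}
We arrange $n$ samples from $\R^d$ as the rows of a matrix $\X\in\R^{n\times d}$. A degree-$k$ PTF test outputs $\sgn(p(\X))$, where $p:\R^{n\times d}\to\R$ is a polynomial of degree at most $k$. Here $\sgn(u)$ is $1$ for $u\ge0$ and $0$ for $u<0$.

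\paragraph{Non-Gaussian Component Analysis}
NGCA \cite{BKS06} asks whether the data is non-Gaussian along some unknown direction. Hard instances of robust mean estimation, of learning Gaussian mixtures, and of several other tasks have this form \cite{DKS17,DKLP25}.

\begin{definition}[Hidden Direction Distribution]
Given a distribution $A$ on $\R$ and a unit vector $\bv\in\R^d$, let $\ngca$ be the law of $\bx+\xi\bv$, where $\bx\sim\normal(\vec 0,\vec I-\bv\bv^\top)$ and $\xi\sim A$ are independent.
\end{definition}

\begin{problem}[NGCA]\label{prob:ngca}
Distinguish between the following two random matrices in $\R^{n\times d}$.
\begin{itemize}
\item (Null Hypothesis) $\X_0$ has i.i.d.\ rows from $\normal(\vec 0,\vec I)$.
\item (Alternative Hypothesis) A uniformly random unit vector $\bv$ is drawn, and then $\X_1$ has i.i.d.\ rows from $\ngca$.
\end{itemize}
The advantage of a polynomial $p$ is $\Adv(p):=\big|\E[\sgn(p(\X_1))]-\E[\sgn(p(\X_0))]\big|$.
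\end{problem}

\paragraph{Connection to Pseudorandom Generators}
The proof in \cite{DKLP25} adapts the analysis of pseudorandom generators for Gaussian PTFs \cite{Kan11,OSTK21,KM22}. It multiplies $\sgn(p)$ by a product of $k$ smooth cutoffs, one for each order of derivative of $p$, and replaces the samples one at a time. Most of the work goes into the replacement step. One has to truncate $A$, propagate derivative bounds along a line, and expand the $m$-th derivative of the product of cutoffs. Wan et al.\ \cite{WLH26} recently avoided the passage to a truncated law and made all constants explicit. To our knowledge, theirs is the simplest earlier proof. It retains the mollifier, the propagation along lines and the high-order expansion.

\subsection{Our Result}

We reprove the main theorem of \cite{DKLP25}, with an explicit constant.

\begin{theorem}[Main Result; Theorem 1.6 of \cite{DKLP25}]\label{thm:main}
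Let $C^*=25$. Suppose that $c^*\in(0,1/4)$ and $d,k,n,m\in\Z_+$ satisfy
\[
\text{(i) $m$ is even,}\qquad \text{(ii) }\max(k,m)<d^{c^*/C^*},\qquad \text{(iii) } n<d^{(1/4-c^*)m}.
\]
If $A$ matches the first $m$ moments with $\normal(0,1)$, then $\Adv(p)\le0.11$ for every polynomial $p:\R^{n\times d}\to\R$ of degree at most $k$. Moreover, (ii) may be replaced by the weaker condition (ii$'$) $2^{22}k^3\le d^{c^*}$.
\end{theorem}

We derive it from a statement that assumes nothing about $A$. For $\tau>0$, let $A_\tau:=A*\normal(0,\tau^2)$ and $G_\tau:=\normal(0,1)*\normal(0,\tau^2)$.

\begin{theorem}[Reduction to Noisy Univariate Testing]\label{thm:reduction}
Let $d,k,n\in\Z_+$, $\eps\in(0,1)$ and $\tau=\eps^2d^{1/4}/(2^{12}k^3)$. For every distribution $A$ on $\R$ and every polynomial $p:\R^{n\times d}\to\R$ of degree at most $k$,
\[
\Adv(p)\le\eps+\dtv\big(A_\tau^{\otimes n},G_\tau^{\otimes n}\big).
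\]
\end{theorem}

In other words, a low-degree PTF does little better than an unrestricted tester who is told $\bv$, but who sees each coordinate along $\bv$ through Gaussian noise of size about $d^{1/4}/k^3$.

\paragraph{Comparison with Existing Lower Bounds}
For worst-case $A$, the constant $1/4$ in Theorem~\ref{thm:main} is optimal \cite[Theorem C.1]{DKLP25}. The SQ and LDP lower bounds \cite{DKS17,BBH21} reach the constant $1/2$ when $A$ has bounded chi-square divergence from $\normal(0,1)$, and \cite{DKLP25} ask whether this assumption also helps against PTF tests. The bounds of \cite{WLH26} under this assumption remain at $1/4$. Theorem~\ref{thm:reduction} gives $1/2$ in a few lines (Appendix~\ref{app:chi}).

\begin{theorem}[Bounded Chi-Square Divergence]\label{thm:chi}
Let $c^*\in(0,1/4)$ and $d,k,n,m\in\Z_+$ with $2^{22}k^3\le d^{c^*}$. Suppose that $A$ matches the first $m$ moments with $\normal(0,1)$ and that
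\[
n\cdot\chi^2(A,\normal(0,1))\le d^{(1/2-2c^*)(m+1)}.
\]
Then $\Adv(p)\le0.11$ for every polynomial $p:\R^{n\times d}\to\R$ of degree at most $k$.
\end{theorem}

\subsection{Technical Overview}

Given $\bv$, the two hypotheses differ only in the vector $\bz=\X\bv\in\R^n$, whose entries are i.i.d.\ from $\normal(0,1)$ or from $A$. Adding Gaussian noise of size $\tau$ to $\bz$ brings the two cases within total variation distance $n\tau^{-m}$. So it suffices to recover the sign of $p(\X)$ from noisy data. We know little about how $p$ behaves under the alternative, so we look for a \emph{certificate} that $p(\X)>0$. It should be reliable for every $\X$, but it only has to be available for most Gaussian $\X$.

\paragraph{A Certificate from Complex Noise}
Real noise is unsuitable, because it biases $p$ by increasing the variance along $\bv$. We instead consider $\X+\rho\bw\bv^\top$, where $\bw\in\C^n$ is a complex Gaussian vector. The value $p(\X)$ is the average of $p(\X+\zeta\rho\bw\bv^\top)$ over the $(k+1)$-th roots of unity $\zeta$, and each $\zeta\bw$ has the law of $\bw$. Hence, if $p(\X)\le0$, then $p(\X+\rho\bw\bv^\top)$ has nonpositive real part with probability at least $1/(k+1)$. Our certificate is that $O(k)$ independent noisy evaluations all have positive real part. This observation takes the place of the mollifier and all of its analysis.

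\paragraph{Stability in a Random Direction}
It remains to see that the noise rarely changes the sign when $\X$ is Gaussian. Monomials in $\bw$ are orthogonal, so the second moment of the change in $p$ is a weighted sum of squared derivatives of $p$ along $\bv$. Averaging over $\bv$ shrinks the $t$-th derivative by about $d^{-t/4}$. To compare the sum with $p(\X)^2$, we stack all the derivatives of $p$ into one polynomial map and apply a relative anti-concentration inequality to that map once.

\paragraph{Sources of the Ingredients}
The one-sided comparison, applied to $p$ and to $-p$, follows the sandwiching arguments of \cite{Kan11,OSTK21,KM22,DKLP25}. The gain of $d^{-t/4}$ and the Cauchy--Schwarz step behind it are from \cite{DKLP25}. The scalar anti-concentration inequality and its proof through roots on a circle are Kane's \cite{Kan11,Kan14}. Kelley and Meka \cite{KM22} iterate it to bound all derivatives, and \cite{WLH26} lift it to vector-valued maps by a random projection and the Paley--Zygmund inequality, as we do. Lemma~\ref{lem:stability} is a relative of the local hyperconcentration theorem of \cite{OSTK21}. It is well known that matching moments makes Gaussian convolutions close; see, e.g., \cite{WY20}. We prove all of these ingredients in the form we need. As far as we know, the certificate, the resulting reduction, and the use of a single stacked map are new.

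\section{Notation}

\subsection{Basic Notation}
We write $[n]=\{1,\dots,n\}$, $\im=\sqrt{-1}$, and $\usphere$ for the uniform distribution on unit vectors of $\R^d$. Real polynomials are evaluated at complex points by the same formula. A \emph{standard complex Gaussian} in $\C^n$ is $\bw=(\vec a+\im\vec b)/\sqrt2$ with independent $\vec a,\vec b\sim\normal(\vec 0,\vec I)$. Its law is unchanged when it is multiplied by a complex number of modulus one. Integration in polar coordinates gives, for multi-indices $\alpha,\beta$,
\begin{equation}\label{eq:orth}
\E\big[\bw^\alpha\,\overline{\bw^\beta}\big]=\alpha!\ \text{ if }\alpha=\beta,\qquad\text{and}\qquad \E\big[\bw^\alpha\,\overline{\bw^\beta}\big]=0\ \text{ otherwise.}
\end{equation}

\subsection{Tensor and Derivative Notation}
For tensors, $\langle\cdot,\cdot\rangle$ is the entrywise inner product and $\|\cdot\|_F$ is the corresponding norm. The tensor $\nabla^tp$ lists the partial derivatives of $p$ along all ordered $t$-tuples of variables. For a map $Q:\R^M\to\R^L$, we write $\nabla Q$ for its $L\times M$ Jacobian matrix.

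\section{Proof of Theorem~\ref{thm:main}}

\subsection{Stability under Complex Noise in a Random Direction}

This subsection concerns only the null distribution. We show that noise of size nearly $d^{1/4}$ along a random direction is unlikely to change $p$ by as much as its own value.

\begin{lemma}[Noise Stability]\label{lem:stability}
Let $p:\R^{n\times d}\to\R$ be a nonzero polynomial of degree at most $k$, and let $\rho>0$ and $N\in\Z_+$. Let $\X$ have i.i.d.\ $\normal(0,1)$ entries, let $\bv\sim\usphere$, and let $\bw_1,\dots,\bw_N$ be standard complex Gaussians in $\C^n$, all independent. Then
\[
\pr\Big[\exists j\in[N]:\ \big|p(\X+\rho\bw_j\bv^\top)-p(\X)\big|\ge|p(\X)|\Big]\le256\,\sqrt{2N}\,k^2\rho\,d^{-1/4}.
\]
\end{lemma}

Set $\sigma:=\rho d^{-1/4}$ and $V(\X):=\sum_{t=1}^k\sigma^{2t}\|\nabla^tp(\X)\|_F^2$. The lemma follows from two claims, which we prove right after it.

\begin{claim}[Second Moment of the Change]\label{cl:moment}
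For every fixed $\X\in\R^{n\times d}$, if $\bv\sim\usphere$ and $\bw$ is an independent standard complex Gaussian, then $\E\big|p(\X+\rho\bw\bv^\top)-p(\X)\big|^2\le V(\X)$.
\end{claim}

\begin{claim}[Relative Anti-Concentration]\label{cl:anti}
Let $Q:\R^M\to\R^L$ be a polynomial map of degree at most $k$, and let $\bx\sim\normal(\vec 0,\vec I)$. For every $K>0$, we have $\pr\big[\|\nabla Q(\bx)\|_F>K\|Q(\bx)\|_2\big]\le128k^2/K$.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:stability}]
Almost surely $p(\X)\neq0$. Given $\X$, Claim~\ref{cl:moment}, Markov's inequality and a union bound show that the event in the lemma has probability at most $\min(1,NV(\X)/p(\X)^2)$.

Let $Q:=(p,\sigma\nabla p,\dots,\sigma^k\nabla^kp)$, flattened into one vector. Since $\nabla^{k+1}p=0$,
\[
\|Q\|_2^2=p^2+V\qquad\text{and}\qquad\sigma^2\|\nabla Q\|_F^2=V.
\]
For $s\in(0,1)$, the inequality $NV>sp^2$ implies $2NV>s(p^2+V)$, which is the same as $\|\nabla Q\|_F>\sigma^{-1}\sqrt{s/(2N)}\,\|Q\|_2$. By Claim~\ref{cl:anti},
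\[
\E\big[\min(1,NV/p^2)\big]=\int_0^1\pr\big[NV>sp^2\big]\,ds\le\int_0^1128k^2\sigma\sqrt{2N/s}\;ds=256\sqrt{2N}\,k^2\sigma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:moment}]
Fix $\bv$ and let $q(\bz):=p(\X+\bz\bv^\top)$. Expanding $q$ at $\vec 0$ and using \eqref{eq:orth},
\begin{equation}\label{eq:parseval}
\E_{\bw}\big|q(\rho\bw)-q(\vec 0)\big|^2=\sum_{\alpha\ne0}\frac{\rho^{2|\alpha|}}{\alpha!}\big(\partial^\alpha q(\vec 0)\big)^2=\sum_{t=1}^k\frac{\rho^{2t}}{t!}\|\nabla^tq(\vec 0)\|_F^2.
\end{equation}
The entry $(i_1,\dots,i_t)$ of $\nabla^tq(\vec 0)$ is $\langle\vec T,\bv^{\otimes t}\rangle$, where $\vec T\in(\R^d)^{\otimes t}$ is the block of $\nabla^tp(\X)$ that differentiates in the rows $i_1,\dots,i_t$. Let $\bv'$ be an independent copy of $\bv$. By Cauchy--Schwarz,
\[
\E\langle\vec T,\bv^{\otimes t}\rangle^2=\big\langle\vec T\otimes\vec T,\E[\bv^{\otimes2t}]\big\rangle\le\|\vec T\|_F^2\,\big\|\E[\bv^{\otimes2t}]\big\|_F=\|\vec T\|_F^2\,\big(\E\langle\bv,\bv'\rangle^{2t}\big)^{1/2}.
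\]
The length and the direction of $\vec g\sim\normal(\vec 0,\vec I_d)$ are independent, and $\E\|\vec g\|_2^{2t}\ge d^t$. Therefore
\[
\E\langle\bv,\bv'\rangle^{2t}=\frac{\E[\vec g_1^{2t}]}{\E\|\vec g\|_2^{2t}}\le\frac{(2t-1)!!}{d^t}\le\frac{(t!)^2}{d^t},
\]
where the last step uses $2j-1\le j^2$. Summing over the blocks gives $\E_{\bv}\|\nabla^tq(\vec 0)\|_F^2\le t!\,d^{-t/2}\|\nabla^tp(\X)\|_F^2$. Substituting this into \eqref{eq:parseval} proves the claim.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:anti}]
Let $\by$ be an independent copy of $\bx$. We first show that every polynomial $r:\R^M\to\R$ of degree at most $k$ satisfies, for all $K>0$,
\begin{equation}\label{eq:scalar}
\pr\big[|\langle\nabla r(\bx),\by\rangle|>K|r(\bx)|\big]\le6k^2/K.
\end{equation}
Put $\eta:=3k/K$. We may assume $\eta\le1$, since otherwise the bound exceeds $1$. Let $f(\theta):=r(\bx\cos\theta+\by\sin\theta)$. By rotation invariance, the law of $(f(\theta),f'(\theta))$ does not depend on $\theta$, and at $\theta=0$ this pair is $(r(\bx),\langle\nabla r(\bx),\by\rangle)$. So it suffices to fix $\bx,\by$ with $f\not\equiv0$ and bound $\pr_\theta[|f'(\theta)|>K|f(\theta)|]$ for uniform $\theta\in[0,2\pi]$.

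Write $f(\theta)=e^{-\im k\theta}F(e^{\im\theta})$, where $F$ is a polynomial of degree at most $2k$, with roots $z_j$. A disc of radius $\eta$ cuts an arc of length at most $2\pi\eta$ from the unit circle. Thus, except with probability $2k\eta=6k^2/K$, the point $e^{\im\theta}$ is at distance at least $\eta$ from every root. In that case
\[
\left|\frac{f'(\theta)}{f(\theta)}\right|\le k+\sum_j\frac1{|e^{\im\theta}-z_j|}\le\frac{3k}{\eta}=K,
\]
which proves \eqref{eq:scalar}.

Now fix $\bx$ such that $\vec J:=\nabla Q(\bx)$ has $\|\vec J\|_F>K\|Q(\bx)\|_2$. The variable $Z:=\|\vec J\by\|_2^2$ is a nonnegative combination of squared standard Gaussians, so $\E[Z]=\|\vec J\|_F^2$ and $\E[Z^2]\le3\|\vec J\|_F^4$. The Paley--Zygmund inequality gives $\pr[Z\ge\E[Z]/4]\ge(3/4)^2\E[Z]^2/\E[Z^2]\ge3/16$. On this event, $\vec a:=\vec J\by$ is longer than $\vec b:=(K/2)Q(\bx)$, so $\vec a+\vec b$ and $\vec a-\vec b$ form an acute angle. For an independent $\bu\sim\normal(\vec 0,\vec I_L)$, these two vectors lie on the same side of $\bu^\perp$ with probability at least $1/2$, and then $|\langle\bu,\vec a\rangle|>|\langle\bu,\vec b\rangle|$. Averaging over $\bx$, and applying \eqref{eq:scalar} to $r=\langle\bu,Q\rangle$ for each fixed $\bu$, we obtain
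\[
\frac3{32}\pr\big[\|\nabla Q(\bx)\|_F>K\|Q(\bx)\|_2\big]\le\pr\Big[|\langle\bu,\nabla Q(\bx)\by\rangle|>\frac K2|\langle\bu,Q(\bx)\rangle|\Big]\le\frac{12k^2}K.\qedhere
\]
\end{proof}

\subsection{Framework: Certifying the Sign from Noisy Samples}

The next lemma holds at every input, so it applies under the alternative whatever $A$ may be.

\begin{lemma}[Sign Certificate]\label{lem:certificate}
Let $p:\R^{n\times d}\to\R$ be a polynomial of degree at most $k$. Fix $\rho>0$, $\bv\in\R^d$ and $\X\in\R^{n\times d}$ with $p(\X)\le0$. If $\bw$ is a standard complex Gaussian in $\C^n$, then
\[
\pr\big[\re p(\X+\rho\bw\bv^\top)\le0\big]\ge\frac1{k+1}.
\]
\end{lemma}

\begin{proof}
For each $\bw$, the map $\zeta\mapsto p(\X+\rho\zeta\bw\bv^\top)$ is a polynomial of degree at most $k$. Its average over the $(k+1)$-th roots of unity is therefore its constant term $p(\X)\le0$. Hence at least one of the $k+1$ events $\{\re p(\X+\rho\zeta\bw\bv^\top)\le0\}$ occurs. They all have the same probability, because $\zeta\bw$ has the law of $\bw$.
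\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
We may assume that $p$ is nonzero. Let $\Delta:=\dtv(A_\tau^{\otimes n},G_\tau^{\otimes n})$, and set
\[
N:=\lceil2k/\eps\rceil\le3k/\eps,\qquad\rho:=\tau\sqrt{2N}.
\]
Draw $\bv\sim\usphere$, and then a matrix $\X^\perp$ with i.i.d.\ rows from $\normal(\vec 0,\vec I-\bv\bv^\top)$. Independently, draw $\bz_0\sim\normal(0,1)^{\otimes n}$, $\bz_1\sim A^{\otimes n}$, and standard complex Gaussians $\bw_1,\dots,\bw_N$ in $\C^n$. For $b\in\{0,1\}$, the matrix $\X_b:=\X^\perp+\bz_b\bv^\top$ is distributed as in Problem~\ref{prob:ngca}. Also, $\X_0$ is independent of $\bv$. Define the events
\[
\mathcal E_b:=\big\{\re p(\X_b+\rho\bw_j\bv^\top)>0\ \text{ for all }j\in[N]\big\}.
\]

First, if $p(\X_0)>0$ and $\mathcal E_0$ fails, then the event of Lemma~\ref{lem:stability} occurs. Its probability is at most $512Nk^2\tau d^{-1/4}\le1536\eps/2^{12}\le\eps/2$, so
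\begin{equation}\label{eq:one}
\pr[p(\X_0)>0]\le\pr[\mathcal E_0]+\eps/2.
\end{equation}

Second, let $\vec g:=\frac\rho N\sum_j\re\bw_j\sim\normal(\vec 0,\tau^2\vec I)$ and $\vec r_j:=\rho\bw_j-\vec g$. The mean of i.i.d.\ Gaussians is independent of the deviations from it, so $\vec g$ is independent of $(\vec r_1,\dots,\vec r_N)$. We have
\[
\X_b+\rho\bw_j\bv^\top=\X^\perp+\big((\bz_b+\vec g)+\vec r_j\big)\bv^\top.
\]
Thus, conditioned on $(\bv,\X^\perp,\vec r_1,\dots,\vec r_N)$, the event $\mathcal E_b$ says that $\bz_b+\vec g$ lies in a fixed set that does not depend on $b$. Under this conditioning $\bz_0+\vec g\sim G_\tau^{\otimes n}$ and $\bz_1+\vec g\sim A_\tau^{\otimes n}$, so
\begin{equation}\label{eq:two}
\pr[\mathcal E_0]\le\pr[\mathcal E_1]+\Delta.
\end{equation}

Third, condition on any $(\bv,\X_1)$ with $p(\X_1)\le0$. By Lemma~\ref{lem:certificate} and the independence of the $\bw_j$, the event $\mathcal E_1$ has probability at most $(1+1/k)^{-N}\le k/N\le\eps/2$. Hence
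\begin{equation}\label{eq:three}
\pr[\mathcal E_1]\le\pr[p(\X_1)>0]+\eps/2.
\end{equation}

Together, \eqref{eq:one}--\eqref{eq:three} give $\pr[p(\X_0)>0]\le\pr[p(\X_1)>0]+\eps+\Delta$. The same holds for $-p$. Since $p(\X_0)\ne0$ almost surely, we get
\[
\pr[p(\X_0)\ge0]-\eps-\Delta\le\pr[p(\X_1)\ge0]=1-\pr[p(\X_1)<0]\le\pr[p(\X_0)\ge0]+\eps+\Delta.\qedhere
\]
\end{proof}

Moment matching enters only through the following univariate estimate.

\begin{proposition}[Gaussian Smoothing]\label{prop:smoothing}
If $m$ is even and $A$ matches the first $m$ moments with $\normal(0,1)$, then $\dtv(A_\tau,G_\tau)\le\tau^{-m}$ for every $\tau>0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $m\ge2$, condition (ii) gives $d^{c^*}>\max(k,2)^{25}\ge2^{22}k^3$, which is (ii$'$). Apply Theorem~\ref{thm:reduction} with $\eps=0.1$. By (ii$'$), we have $\tau=d^{1/4}/(409600k^3)\ge10\,d^{1/4-c^*}$. Total variation distance is subadditive over products, so Proposition~\ref{prop:smoothing} and (iii) yield
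\[
\Adv(p)\le0.1+n\tau^{-m}\le0.1+10^{-m}\le0.11.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:smoothing}}

\begin{proof}
Let $\varphi$ be the density of $\normal(0,\tau^2)$. Then $\varphi^{(m)}(y)=\tau^{-m}\mathrm{He}_m(y/\tau)\varphi(y)$, where the Hermite polynomial $\mathrm{He}_m$ has second moment $m!$ under $\normal(0,1)$. By Cauchy--Schwarz, $\|\varphi^{(m)}\|_1\le\sqrt{m!}\,\tau^{-m}$. Taylor's formula with integral remainder gives, for every $x\in\R$,
\[
\bigg\|\varphi(\cdot-x)-\sum_{j=0}^{m-1}\frac{(-x)^j}{j!}\varphi^{(j)}\bigg\|_1\le\frac{x^m}{m!}\|\varphi^{(m)}\|_1\le\frac{x^m}{\sqrt{m!}}\,\tau^{-m}.
\]
Average over $x\sim A$, and separately over $x\sim\normal(0,1)$. The first term becomes the density of $A_\tau$, respectively of $G_\tau$. By moment matching, the sum becomes the same function in both cases, and $\E[x^m]=(m-1)!!\le\sqrt{m!}$ in both cases. So the two densities are within $L^1$ distance $\tau^{-m}$ of a common function. Their total variation distance, which is half of their $L^1$ distance, is at most $\tau^{-m}$.
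\end{proof}

\begin{thebibliography}{WLH+26}

\bibitem[BBH+21]{BBH21}
M.~Brennan, G.~Bresler, S.~B. Hopkins, J.~Li, and T.~Schramm.
Statistical query algorithms and low-degree tests are almost equivalent.
In \emph{COLT}, 2021.

\bibitem[BKS+06]{BKS06}
G.~Blanchard, M.~Kawanabe, M.~Sugiyama, V.~Spokoiny, and K.-R. M\"uller.
In search of non-Gaussian components of a high-dimensional distribution.
\emph{Journal of Machine Learning Research}, 7, 2006.

\bibitem[DKLP25]{DKLP25}
I.~Diakonikolas, D.~M. Kane, S.~Liu, and T.~Pittas.
PTF testing lower bounds for non-Gaussian component analysis.
In \emph{FOCS}, 2025. arXiv:2511.19398.

\bibitem[DKS17]{DKS17}
I.~Diakonikolas, D.~M. Kane, and A.~Stewart.
Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures.
In \emph{FOCS}, 2017.

\bibitem[Kan11]{Kan11}
D.~M. Kane.
A small PRG for polynomial threshold functions of Gaussians.
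In \emph{FOCS}, 2011. arXiv:1104.1209.

\bibitem[Kan14]{Kan14}
D.~M. Kane.
The correct exponent for the Gotsman--Linial conjecture.
\emph{Computational Complexity}, 23, 2014.

\bibitem[KM22]{KM22}
Z.~Kelley and R.~Meka.
Random restrictions and PRGs for PTFs in Gaussian space.
In \emph{CCC}, 2022. arXiv:2103.14134.

\bibitem[O'D14]{OD14}
R.~O'Donnell.
\emph{Analysis of Boolean Functions}.
Cambridge University Press, 2014.

\bibitem[OSTK21]{OSTK21}
R.~O'Donnell, R.~A. Servedio, L.-Y. Tan, and D.~Kane.
Fooling Gaussian PTFs via local hyperconcentration.
arXiv:2103.07809, 2021.

\bibitem[Wei25]{Wei25}
A.~S. Wein.
Computational complexity of statistics: New insights from low-degree polynomials.
Survey, 2025.

\bibitem[WLH+26]{WLH26}
M.~Wan, D.~Liu, Y.~Hu, Y.~Huang, L.~Xu, J.~Cai, X.~Huang, Y.~Li, J.~Han, and X.~Wu.
Untruncated mollification and explicit PTF lower bounds for non-Gaussian component analysis.
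arXiv:2612.01527, 2026.

\bibitem[WY20]{WY20}
Y.~Wu and P.~Yang.
Optimal estimation of Gaussian mixtures via denoised method of moments.
\emph{Annals of Statistics}, 48, 2020. arXiv:1807.07237.

\end{thebibliography}

\appendix
\section*{Appendix}

\section{Components with Bounded Chi-Square Divergence}\label{app:chi}

This appendix is not needed for Theorem~\ref{thm:main}. Let $h_0,h_1,\dots$ be the orthonormal Hermite basis of $L^2(\normal(0,1))$. For $\lambda\in(0,1)$, the Ornstein--Uhlenbeck operator $U_\lambda f(x):=\E_{g\sim\normal(0,1)}[f(\lambda x+\sqrt{1-\lambda^2}\,g)]$ is self-adjoint on this space and satisfies $U_\lambda h_j=\lambda^jh_j$ \cite[Chapter 11]{OD14}.

\begin{proof}[Proof of Theorem~\ref{thm:chi}]
Take $\eps=0.1$ in Theorem~\ref{thm:reduction}, so that $\tau\ge10\,d^{1/4-c^*}$ as before. Let $B:=\chi^2(A,\normal(0,1))$. By moment matching, the density of $A$ relative to $\normal(0,1)$ is $a=1+\sum_{j>m}a_jh_j$, with $\sum_{j>m}a_j^2=B$. Rescaling by $\lambda:=(1+\tau^2)^{-1/2}$ maps $G_\tau$ to $\normal(0,1)$, and maps $A_\tau$ to the distribution with relative density $U_\lambda a$. Therefore
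\[
\chi^2(A_\tau,G_\tau)=\sum_{j>m}\lambda^{2j}a_j^2\le B\,\tau^{-2(m+1)}.
\]
The Kullback--Leibler divergence is at most the chi-square divergence and is additive over products. Pinsker's inequality and the assumption on $nB$ now give
\[
\dtv\big(A_\tau^{\otimes n},G_\tau^{\otimes n}\big)\le\sqrt{nB}\;\tau^{-(m+1)}\le10^{-(m+1)}\le0.01,
\]
and so $\Adv(p)\le0.11$.
\end{proof}

\end{document}
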